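\documentclass[11pt]{amsart}
\usepackage[margin=3.17cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Symp}{Sp}
\DeclareMathOperator{\Pic}{Pic}

\title{Tame torsion and chains of elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $g\geqslant 1$ and let $m$ be squarefree. We give a short proof of the theorem of Bisatt and Dokchitser that some genus $g$ curve over $\Q$ has a Jacobian with tamely ramified $m$-torsion. We reduce it to genus one by writing down a family of curves that degenerates to a chain of elliptic curves. We also recover the tame realisations of $\GSp_{2g}(\mathbb{F}_p)$ over $\Q$ for odd $p$.
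\end{abstract}

\maketitle

\section{Introduction}

Call a number field \emph{tame} if no prime is wildly ramified in it. Bisatt and Dokchitser \cite[Theorem 1.1]{BD19} showed that for squarefree $m$ there are curves $C/\Q$ of every genus $g\geqslant 1$ whose $m$-torsion field $\Q(J_C[m])$ is tame. The aim of this paper is to give a simpler proof, which also supplies an equation for the curve.

\begin{theorem}[=\ref{tamecor}]
\label{tamethm}
Let $g\geqslant 1$ and let $m\geqslant 1$ be squarefree. Choose a multiple $N\geqslant 2$ of the order of $\GL_{2g}(\Z/m\Z)$, and put $h(x)=(x-1)^2-64N^{2m}x$. If $t$ is a sufficiently large power of $N$, then
$$
  C\colon y^2=x\,h(x)\,h(t^2x)\cdots h(t^{2g-2}x)
$$
has genus $g$, and $\Q(J_C[m])$ is tame.
\end{theorem}

The hypothesis on $m$ is necessary, because $\zeta_m\in\Q(J_C[m])$.

We argue by letting $t$ tend to $0$. The Jacobian then tends to $E^g$, where $E$ is the elliptic curve $y^2=xh(x)$. Large powers of $N$ are close to $0$ at every prime $\ell\mid N$, so at these primes the $m$-torsion of $J_C$ behaves like that of $E$. The polynomial $h$ is chosen to make $E/\Q_\ell$ a Tate curve whose parameter is an $m^{\rm th}$ power. The remaining primes do not divide the degree of $\Q(J_C[m])$, so they cannot be wild. The degeneration is easy to see in genus two.

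\begin{example}
Setting $t=0$ in $y^2=xh(x)h(t^2x)$ gives $E$, as $h(0)=1$. Since $h$ is palindromic, in the coordinates $x_1=t^2x$, $y_1=ty/x$ the same curve reads $y_1^2=x_1h(x_1)h(t^2/x_1)$. Setting $t=0$ now gives a second copy of $E$. The two copies account for the whole genus, and so the Jacobian specialises to $E\times E$.
\end{example}

Our second result concerns Birch's question \cite[p.35]{Bir94} of which finite groups are Galois groups of tame number fields. For $\GSp_{2g}(\mathbb{F}_p)$, this was studied in genus $1$ and $2$ by Arias-de-Reyna and Vila \cite{AV09,AV11}. For all $g$ and odd $p$ it was answered in \cite[Theorem 1.3]{BD19} under a Goldbach-type hypothesis, and by Bisatt \cite[\S5]{Bis21} unconditionally. Bisatt's argument can start from our curve, and gives the following.

\begin{theorem}[=\ref{IGPcor}]
\label{tamethm2}
For $g\geqslant 1$ and odd squarefree $m$, some genus $g$ curve $C/\Q$ has a tame $m$-torsion field with Galois group $\GSp_{2g}(\Z/m\Z)$.
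\end{theorem}

\noindent\textbf{Layout.}
Theorem \ref{tamethm} is proved in \S\S2--4. In \S2 we replace tameness by an open condition at finitely many primes. We degenerate the Jacobian to $E^g$ in \S3, and choose $E$ in \S4. Theorem \ref{tamethm2} is deduced in \S5.

\begin{remark}
We know of two earlier approaches. Both build a curve over each of several fields $\Q_\ell$, treat $J_C[p]$ differently for $\ell=p$ and $\ell\neq p$, and glue the curves by congruences. At $\ell=p$, the proof in \cite{BD19} estimates period matrices of Mumford curves, with another construction for $p=2$. The proof in \cite{Bis21} uses complex multiplication on the Jacobian of $y^2=x^n-1$; it is written for prime $m$, and an extension to odd squarefree $m$ is indicated. Here one curve and one argument serve for all primes. The inputs are the Tate curve, the inverse function theorem, and the description of N\'eron models of Jacobians in residue characteristic $0$.

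Several ideas are borrowed. The use of a Tate curve whose parameter is a power is \cite[Example 1.2]{BD19}. Arias-de-Reyna and Kappen \cite{AK13} perturb powers of elliptic curves at the primes dividing the order of the Galois group; they work in the moduli space of abelian varieties and have to extend the ground field. Lemma \ref{open} is a form of Krasner's lemma, and plays the role that Kisin's theorem \cite{Kis99} has in all three papers. Finally, degeneration to chains of curves is a classical device; see \cite{GP05} for a related problem in characteristic~$p$.
\end{remark}

\begin{notation}
A curve of genus $g$ is non-singular, projective and geometrically connected, and is specified by an affine equation. We write

\smallskip\noindent
\begin{tabular}{@{\qquad}ll}
$J_C$ & the Jacobian of a curve $C$\\
$\zeta_m$ & a root of unity of order $m$\\
$\ell$, $v_\ell$ & a prime (possibly $2$, possibly dividing $m$) and its valuation\\
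$\cA_u$ & the fibre of a family $\cA$ above a point $u$
\end{tabular}
\end{notation}

\section{Reduction to an open local condition}

\begin{lemma}
\label{tame}
Let $m$ be squarefree and let $C/\Q$ have genus $g$. Suppose that $\Q_\ell(J_C[m])=\Q_\ell(\zeta_m)$ for every prime $\ell$ dividing the order of $\GL_{2g}(\Z/m\Z)$. Then $\Q(J_C[m])$ is tame.
\end{lemma}

\begin{proof}
At these primes the ramification degree is $1$ or $\ell-1$, as $m$ is squarefree. At any other prime $\ell$ it is also coprime to $\ell$, since the Galois group embeds in $\GL_{2g}(\Z/m\Z)$.
\end{proof}

Next we check that rational torsion points survive a small perturbation.

\begin{lemma}
\label{open}
Let $U$ be an open subvariety of an affine space over $\Q$, and $\cA\to U$ a smooth separated commutative group scheme of finite type. Let $L/\Q_\ell$ be a finite extension and $m,k\geqslant 1$. Then $\{u\in U(L): \#\cA_u(L)[m]\geqslant k\}$ is open in the $\ell$-adic topology.
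\end{lemma}

\begin{proof}
In characteristic $0$ multiplication by $m$ on $\cA$ is \'etale, so its kernel $\cA[m]$ is \'etale over $U$. By the inverse function theorem, $\cA[m](L)\to U(L)$ is a local homeomorphism of Hausdorff spaces. Hence $k$ distinct points above $u$ have disjoint neighbourhoods, each of which maps onto a neighbourhood of $u$.
\end{proof}

\section{Chains of elliptic curves}

We use the following standard description of the fibres of a N\'eron model; see \cite[Theorem 9.5/4(b) and Corollary 9.2/11]{BLR90}.

\begin{theorem}
\label{neron}
Let $S/\Q$ be a non-singular projective surface, and $t\colon S\to\pp^1$ a morphism whose generic fibre is a curve of genus $g$ with a $\Q(t)$-rational point. Let $\cA$ be the N\'eron model of its Jacobian. Then the identity component of $\cA_0$ is $\Pic^0(S_0)$, and the pullback map
$$
  \Pic^0(S_0)\longrightarrow\prod\nolimits_D\Pic^0(D)
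$$
is surjective with connected kernel. Here $D$ runs over the normalisations of the irreducible components of $S_0$.
\end{theorem}

\begin{construction}
\label{chain}
Let $h(x)=x^2+ax+1$ with $a\in\Q\setminus\{\pm2\}$, and let $g\geqslant 1$. Define
$$
  E\colon y^2=xh(x),\qquad\qquad C_t\colon y^2=x\prod_{i=0}^{g-1}h(t^{2i}x).
$$
If $\alpha\neq\alpha^{-1}$ are the roots of $h$, the polynomial defining $C_t$ has the $2g+1$ distinct roots $0$ and $\alpha^{\pm1}t^{-2i}$. So $C_t/\Q(t)$ has genus $g$, and it has the rational point $(0,0)$.

Let $\cA\to\mathbb{A}^1_\Q$ be the N\'eron model of its Jacobian, a smooth separated group scheme of finite type and relative dimension $g$. Away from finitely many values $t=u$, the curves $C_u$ form a smooth family of genus $g$, and there $\cA_u=J_{C_u}$.
\end{construction}

\begin{proposition}
\label{limit}
The identity component of $\cA_0$ is isomorphic to $E^g$ over $\Q$.
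\end{proposition}

\begin{proof}
Let $F=\Q(t,x,y)$ be the function field of $C_t$. For $0\leqslant i<g$, put
$$
  x_i=t^{2i}x,\qquad y_i=\frac{t^iy}{x_0\cdots x_{i-1}},
$$
so that $F=\Q(t,x_i,y_i)$. As $h(z)=z^2h(1/z)$, the equation of $C_t$ becomes
$$
  y_i^2=x_ih(x_i)\prod_{0\leqslant j<i}h\bigl(t^{2(i-j)}/x_i\bigr)\prod_{i<j<g}h\bigl(t^{2(j-i)}x_i\bigr).
$$
The right-hand side lies in $\Q(x_i)[t]$. Its value at $t=0$ is $x_ih(x_i)$, which is not a square in $\Q(x_i)$. Therefore the $t$-adic valuation of $\Q(x_i)(t)$ extends to a valuation $w_i$ of $F$ whose residue field is the function field of $E$. The $w_i$ are distinct, because $w_i(t)=1$ and $w_i(x)=-2i$.

Choose a non-singular projective surface $S/\Q$ with function field $F$. After blowing up, we may assume that $t$ and all the $x_i$ are morphisms $S\to\pp^1$. The centre of $w_i$ lies in the fibre $S_0$ above $t=0$. It is not a closed point, since $x_i$ maps it to the generic point of $\pp^1$. It is thus the generic point of a component of $S_0$, and its local ring, being a discrete valuation ring of $F$, is the valuation ring of $w_i$. So $S_0$ has $g$ distinct components birational to $E$.

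By Theorem \ref{neron}, the identity component of $\cA_0$ maps onto $E^g\times B$ with connected kernel, for some abelian variety $B$. As $\dim\cA_0=g$, both $B$ and the kernel are trivial.
\end{proof}

\section{Tame torsion}

It remains to choose $E$. Fix integers $m\geqslant 1$ and $N\geqslant 2$, and apply Construction \ref{chain} with
$$
  h(x)=(x-1)^2-64sx,\qquad s=N^{2m}.
$$

\begin{lemma}
\label{tate}
For every prime $\ell\mid N$, we have $\Q_\ell(E[m])=\Q_\ell(\zeta_m)$.
\end{lemma}

\begin{proof}
The substitution $x=1+4X$, $y=4X+8Y$ turns $E$ into
$$
  Y^2+XY=X^3-s(1+4X)^2,\qquad\text{with}\quad \Delta=s(1+16s),\quad j=\frac{(1+256\Delta)^3}{\Delta}.
$$
Modulo $\ell$ this is $Y(Y+X)=X^3$, so the reduction is split multiplicative. By Tate's theorem \cite[V.3.1, V.5.3]{Sil94}, the Galois module $E(\overline\Q_\ell)$ is $\overline\Q_\ell^{\times}/q^{\Z}$, where $q\in\ell\Z_\ell$ satisfies
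$$
  qj=1+744q+\cdots\in1+q\Z_\ell.
$$
Also $sj\in1+s\Z_\ell$, so $v_\ell(q)=v_\ell(s)$ and $q/s\in1+s\Z_\ell$. Since $v_\ell(s)\geqslant 2m>2v_\ell(m)$, Hensel's lemma shows that $q/s$ is an $m^{\rm th}$ power in $\Q_\ell$, and hence so is $q$. The claim follows, as $\zeta_m$ and $q^{1/m}$ generate $E[m]$.
\end{proof}

\begin{theorem}
\label{tamecor}
For all sufficiently large $n$, the curve $C=C_{N^n}$ over $\Q$ has genus $g$, and
$$
  \Q_\ell(J_C[m])=\Q_\ell(\zeta_m)\qquad\text{for every prime }\ell\mid N.
$$
If moreover $m$ is squarefree and the order of $\GL_{2g}(\Z/m\Z)$ divides $N$, then $\Q(J_C[m])$ is tame.
\end{theorem}

\begin{proof}
For large $n$, the curve $C$ has genus $g$ and $J_C=\cA_{N^n}$. Let $\ell$ be one of the finitely many primes dividing $N$, and let $L=\Q_\ell(\zeta_m)$. By Proposition \ref{limit} and Lemma \ref{tate}, the group $\cA_0(L)$ contains $m^{2g}$ points killed by $m$. Since $N^n\to0$ in $L$, Lemma \ref{open} shows that $J_C(L)$ does too, for all large $n$. Thus $\Q_\ell(J_C[m])\subseteq L$, and the Weil pairing gives equality. The last assertion follows from Lemma \ref{tame}.
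\end{proof}

\begin{remark}
If $m$ is not squarefree, the same choice of $N$ makes $\Q(J_C[m])$ tamely ramified over $\Q(\zeta_m)$; for odd $m$, the existence of such curves is noted in \cite[Remark 5.8]{BD19}. As in \cite{BD19} and \cite{Bis21}, we have not made the required $\ell$-adic precision (here, the size of $n$) explicit.
\end{remark}

\section{The tame inverse Galois problem}

Following \cite[\S5]{Bis21}, we now perturb our curve to make the Galois group as large as possible. Let $U\subset\mathbb{A}^{2g+2}_\Q$ be the variety of squarefree polynomials $f$ of degree $2g+1$, and let $\mathcal{J}\to U$ be the relative Jacobian of the family $y^2=f(x)$. By a theorem of A'Campo \cite[Th\'eor\`eme 1]{AC79}, the monodromy group of this family over $U(\mathbb{C})$, acting on the first integral homology of a fibre, contains
$$
  \Gamma(2)=\ker\bigl(\Symp_{2g}(\Z)\to\Symp_{2g}(\Z/2\Z)\bigr).
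$$

\begin{theorem}
\label{IGPcor}
Let $g\geqslant 1$ and let $m$ be odd and squarefree. Then for some $f\in U(\Q)$, the field $\Q(\mathcal{J}_f[m])$ is tame and has Galois group $\GSp_{2g}(\Z/m\Z)$ over $\Q$.
\end{theorem}

\begin{proof}
The finite \'etale cover $\mathcal{J}[m]\to U$ gives a representation $\rho\colon\pi_1(U)\to\GSp_{2g}(\Z/m\Z)$. As $m$ is odd, $\Symp_{2g}(\Z)$ surjects onto $\Symp_{2g}(\Z/2\Z)\times\Symp_{2g}(\Z/m\Z)$, so $\Gamma(2)$ surjects onto the second factor. Hence the image of $\rho$ contains $\Symp_{2g}(\Z/m\Z)$. The multiplier of $\rho$ is the mod $m$ cyclotomic character, which is onto, and so $\rho$ is surjective.

Take $N$ as in Theorem \ref{tamethm}, and let $y^2=f_0(x)$ be a curve given by Theorem \ref{tamecor}. Consider the polynomials
$$
  f=f_0+N^r(b_0+b_1x+\cdots+b_{2g+1}x^{2g+1}),\qquad b_i\in\Z.
$$
By Lemma \ref{open} and the Weil pairing, we can fix $r$ so large that all of them lie in $U(\Q)$ and satisfy $\Q_\ell(\mathcal{J}_f[m])=\Q_\ell(\zeta_m)$ for every $\ell\mid N$. Their $m$-torsion fields are tame by Lemma \ref{tame}. The $b_i$ are coordinates on $\mathbb{A}^{2g+2}_\Q$, so Hilbert's irreducibility theorem \cite[Chapter 9]{Ser97} provides integer values of them for which $\Gal(\Q(\mathcal{J}_f[m])/\Q)$ is the whole image of $\rho$.
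\end{proof}

\end{document}
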